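\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\Av}{\mathop{\rm Av}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
\newtheorem*{conventions*}{Conventions}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Symmetries of all orders for many-body\\ Schr\"odinger equations with nonpolynomial\\ central interactions
\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We find all symmetry operators, of all orders, of the Schr\"odinger equation
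for $N\geqslant3$ particles in~$\R^d$, $d\geqslant2$.
The masses are arbitrary, and the pair potentials are arbitrary smooth complex-valued functions of the distance~$r$
that are not polynomials in~$r^2$.
The algebra of symmetry operators is generated by the Galilei algebra, with a single exception:
inverse-square interactions, possibly combined with an isotropic harmonic one,
add the algebra ${\rm sl}(2)$ and nothing else.
The same proof describes the first integrals, polynomial in the momenta, of the classical $N$-body problem.
For such integrals, the theorem of Bruns therefore holds for every nonpolynomial law of force, up to the above exception.
In particular, atoms with at least two electrons have no hidden symmetry operators,
and the integrable Calogero--Moser systems have no counterparts with nonpolynomial central pair forces in dimensions greater than one.
The proof separates the determining equations into two-body conditions,
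solves these by an algebraic version of the Abel transform,
and reduces the classification to a problem of invariant theory.
}

\vspace{4mm}

\section{Introduction}

The purpose of group classification is to single out those models in a parameterized family that have more symmetry than the others.
For linear Schr\"odinger equations, this program goes back to Niederer~\cite{Niederer} and Boyer~\cite{Boyer},
whose list of time-independent potentials was revised in~\cite{Nikitin}.
Kurujyibwami, Popovych and Popovych~\cite{KPP} recently computed the equivalence groupoid
of the class of such equations with complex-valued potentials
and classified their Lie symmetries in space dimension two.
They pointed to time-independent potentials and to superintegrable models as sources of open problems.

A classification of Lie symmetries does not detect many of the most important exceptional models.
The Runge--Lenz vector of the hydrogen atom and the integrals of the Calogero--Moser systems~\cite{OP} are symmetries of higher order.
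There is no a priori bound for this order, and the determining equations are nonlinear in the potential
once the coefficients of the symmetry are eliminated.
In the present paper, we solve the classification problem for all orders simultaneously
for the basic equations of nonrelativistic quantum mechanics,
\begin{gather}\label{eq:NBody}
{\rm i}\hbar\psi_t=-\sum_{j=1}^N\frac{\hbar^2}{2m_j}\Delta_j\psi+\sum_{j<k}U_{jk}(|q_j-q_k|)\psi,
\qquad q_j\in\R^d,\quad N\geqslant3,\quad d\geqslant2.
\end{gather}
The arbitrary elements are the masses $m_j>0$ and the smooth complex-valued functions~$U_{jk}$ on $(0,\infty)$.

The classical counterpart of this problem is as old as group classification.
Bruns~\cite{Bruns} showed that the algebraic first integrals of the Newtonian many-body problem
are functions of the ten integrals associated with the Galilei group.
His argument was corrected by Poincar\'e~\cite{Poincare} and extended by Painlev\'e~\cite{Painleve}
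to integrals that are algebraic only in the velocities;
see~\cite{JT1} for a complete proof of Bruns' theorem and for generalizations.
Differential Galois theory gives nonintegrability for particular homogeneous laws of force~\cite{JT2,MP}.
Related results concern additive integrals of infinite particle systems with finite-range forces~\cite{GS},
polynomial integrals of hard-ball gases~\cite{Kozlov}
and operators commuting with Hamiltonians whose potentials are finite sums of exponentials~\cite{KT}.
In relativistic field theory, the absence of higher symmetries is the content of the Coleman--Mandula theorem~\cite{CM}.
We are not aware of a previous result, classical or quantum,
that describes all symmetries of a finite system of particles with an unspecified law of force.

Our main result, Theorem~\ref{thm:NBody}, implies the following.
\emph{If no~$U_{jk}$ is a polynomial in~$r^2$, then every symmetry operator of the equation~\eqref{eq:NBody}
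is a polynomial in the generators of the Galilei algebra, unless the total potential is
\begin{gather}\label{eq:NBodyExceptional}
\sum_{j<k}\left(\frac{g_{jk}}{|q_j-q_k|^2}+\varkappa\,m_jm_k|q_j-q_k|^2\right)+{\rm const}.
\end{gather}
In the latter case, it suffices to add the generators of the algebra ${\rm sl}(2)$ acting on the relative motion.}
That this extension occurs is well known~\cite{BP}.
No analyticity, decay, homogeneity or reality of the potentials is assumed,
their singularities at $r=0$ are unrestricted, and different pairs may interact by different laws.
The symmetries may depend on time.
The same statement holds for classical first integrals polynomial in the momenta.
Polynomial interactions have to be excluded, see Remark~\ref{rem:Sharpness}, and we do not classify them.
Nor do we treat integrals that are nonpolynomial in the momenta, which the theorems of Bruns and Painlev\'e cover for Newton's law.

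From Bruns' method we take the expansion in powers of the momenta and the integration along free trajectories.
Since the potentials are unknown, the integrals cannot be evaluated.
We replace them by a module structure on smooth functions modulo polynomials,
which is an algebraic form of the Abel transform and is akin to the middle convolution~\cite{Katz}.
The torsion of this module consists of explicit algebraic potentials, including the Coulomb one, and these are handled separately.
The outcome is that the two leading terms of any symmetry commute with the squared angular momentum of each pair.
We then find all polynomials with this property.

Section~\ref{sec:DetEqs} introduces a wider class of equations and the determining equations for their symmetries.
These equations are split into two-body conditions in Section~\ref{sec:Separation},
and the conditions are analyzed in Section~\ref{sec:Pair}.
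Section~\ref{sec:Invariants} contains the invariant theory.
The classification is completed in Section~\ref{sec:Classification}
and is specialized to the equations~\eqref{eq:NBody} in Section~\ref{sec:NBody}.
Remaining questions are listed in Section~\ref{sec:Conclusion}.

\begin{conventions*}
Functions are complex-valued, and algebras are unital algebras over~$\CC$.
The dot product and the square $|\cdot|^2$ are extended bilinearly to complex vectors.
The Poisson bracket is $\{f,g\}=\p_xf\cdot\p_pg-\p_pf\cdot\p_xg$,
and two functions are said to commute if their Poisson bracket vanishes.
\end{conventions*}

\section{Symmetry operators and determining equations}\label{sec:DetEqs}

\begin{notation*}
Let $m\geqslant2$, $d\geqslant2$, $x=(x_1,\dots,x_m)$ and $p=(p_1,\dots,p_m)$ with $x_\alpha,p_\alpha\in\R^d$.
For $e\in\R^m$ we set
\begin{gather*}
x_e=\sum_\alpha e_\alpha x_\alpha,\quad p_e=\sum_\alpha e_\alpha p_\alpha,\quad
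\rho_e=|x_e|^2,\quad w_e=x_e\cdot p_e,\quad E_e=|p_e|^2,\\
\Lambda_e=\rho_eE_e-w_e^2=|x_e\wedge p_e|^2.
\end{gather*}
We also use the operator $X=p\cdot\p_x$ and the functions
\begin{gather*}
T=\tfrac12|p|^2,\quad D=x\cdot p,\quad I=\tfrac12|x|^2,\quad C=4TI-D^2,\\
L^{ab}=\sum_\alpha(x^a_\alpha p^b_\alpha-x^b_\alpha p^a_\alpha),\quad
K_{\alpha\beta}=x_\alpha\cdot p_\beta-x_\beta\cdot p_\alpha.
\end{gather*}
The algebra generated by the~$L^{ab}$ is denoted by $\CC[L]$, and $\CC(L)$ is its field of fractions.
For a fixed unit vector~$e$, we complete~$x_e$ to orthonormal coordinates $(x_e,y)$.
\end{notation*}

Let $\mathcal E$ be a finite set of pairwise nonparallel unit vectors in~$\R^m$.
On the connected domain $\Omega=\{x\mid x_e\ne0\ \mbox{for all}\ e\in\mathcal E\}$, consider the class of equations
\begin{gather}\label{eq:Class}
{\rm i}\hbar\psi_t=-\frac{\hbar^2}2\Delta\psi+V\psi,\qquad V=\sum_{e\in\mathcal E}u_e(\rho_e),\quad u_e\in C^\infty(0,\infty).
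\end{gather}
Up to scaling, this is a subclass of the class with time-independent potentials discussed in~\cite{KPP}.
It contains the equations of relative motion for~\eqref{eq:NBody}.

\begin{definition}\label{def:Coupled}
Let $\mathcal E_0$ be the set of $e\in\mathcal E$ for which $u_e$ is not a polynomial.
The potential~$V$ is called \emph{coupled} if

(C1) $\mathcal E_0$ spans~$\R^m$ and is not the union of two nonempty mutually orthogonal subsets, and

(C2) some three vectors from~$\mathcal E_0$ lie in a two-dimensional subspace.
\end{definition}

A symmetry operator of~\eqref{eq:Class} is a linear differential operator in~$x$,
with coefficients smooth for $x\in\Omega$ and $t$ in an interval,
that commutes with the operator of the equation.
Derivatives with respect to~$t$ are eliminated using the equation.
In terms of the Weyl symbol $F(t,x,p)$, which is polynomial in~$p$, the commutation condition is
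$\p_tF=\{H,F\}_\hbar$, where $H=T+V$ and $\{\cdot,\cdot\}_\hbar$ is the Moyal bracket. Explicitly,
\begin{gather}\label{eq:Sym}
\p_tF+XF=\sum_{|\gamma|\ \rm odd}\frac{({\rm i}\hbar/2)^{|\gamma|-1}}{\gamma!}\,\p_x^\gamma V\,\p_p^\gamma F.
\end{gather}
We allow the value $\hbar=0$, for which~\eqref{eq:Sym} defines the classical first integrals.
In both cases, the solutions of~\eqref{eq:Sym} that are polynomial in~$p$ are called \emph{symmetries}.
They form an algebra~$\mathfrak S_V$ under the Moyal product, which is the usual product if $\hbar=0$.
The \emph{order} of a symmetry is its degree in~$p$.

We need the standard prolongation of the Killing equation, see, e.g., \cite[Section~2.2]{Sharafutdinov}.

\begin{lemma}\label{lem:Killing}
Let $G$ be a homogeneous polynomial of degree~$r$ in~$p$ with coefficients smooth in~$x$.
Each derivative of order $r+1$ of a coefficient of~$G$ is a linear combination, with constant coefficients,
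of the derivatives of order~$r$ of the coefficients of~$XG$.
\end{lemma}

Homogenize~$F$ by an additional momentum and apply the lemma to the operator $\p_t+X$ in the variables $(t,x)$.
This shows that a symmetry of order at most~$r$ is determined by its $r$-jet at a point.
Hence such symmetries form a finite-dimensional space.
This space is invariant under~$\p_t$, and thus each symmetry is a finite sum of terms $t^j\exp(\lambda t)G(x,p)$.
By~\eqref{eq:Sym}, a symmetry is determined by its value at any single time.

Fix a symmetry $F=F_r+F_{r-1}+\cdots$, where $F_j$ is homogeneous of degree~$j$ in~$p$, and $F_j=0$ for $j<0$.
To treat two consecutive terms at once, we introduce a formal parameter~$\varepsilon$ with $\varepsilon^2=0$ and set
\[
\Phi_j=F_{r-2j}+\varepsilon F_{r-2j-1},\qquad \hat X=X+\varepsilon\p_t.
\]
The six highest homogeneous components of~\eqref{eq:Sym} give the determining equations
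\begin{subequations}
\begin{gather}
\hat X\Phi_0=0,\label{eq:Det0}\\
\hat X\Phi_1=\{V,\Phi_0\}-\p_tF_{r-1},\label{eq:Det1}\\
\hat X\Phi_2=\{V,\Phi_1\}+B(V,\Phi_0)-\p_tF_{r-3},\label{eq:Det2}
\end{gather}
\end{subequations}
where the bilinear expression~$B$ collects the terms of~\eqref{eq:Sym} with $|\gamma|=3$.

Let $\mathcal D$ be the algebra of differential operators in~$x$ with polynomial coefficients.
Given a $\mathcal D$-module~$\mathcal A$ of functions of~$x$,
a \emph{symbol over}~$\mathcal A$ is a finite sum of terms $\varepsilon^kt^j\exp(\lambda t)p^\gamma a(x)$ with $a\in\mathcal A$.
Symbols over $\CC[x]$ are called \emph{polynomial}.
Applying Lemma~\ref{lem:Killing} successively to the coefficients of~$1$ and~$\varepsilon$, we obtain the following form of this lemma:
\emph{if $\hat X\Phi$ is a symbol over~$\mathcal A$, then so are all $x$-derivatives of~$\Phi$ of sufficiently high order.}
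In particular, $\Phi$ is polynomial whenever $\hat X\Phi$ is, and so $\Phi_0$ is polynomial.

The operator~$\hat X$ is a derivation of the Poisson bracket.
It is the derivative along the \emph{lines}
\[
\ell_s(t,x,p)=(t+\varepsilon s,\,x+sp,\,p),\qquad\mbox{where}\quad g(t+\varepsilon s):=g(t)+\varepsilon s\,\p_tg(t).
\]
For a fixed~$s$, the map~$\ell_s$ is canonical and preserves~$\Phi_0$. Therefore,
\begin{gather}\label{eq:Transport}
\{g,\Phi_0\}\circ\ell_s=\{g\circ\ell_s,\Phi_0\}.
\end{gather}

\section{Separation of pair interactions}\label{sec:Separation}

Denote by~$\mathcal R_e$ the $\mathcal D$-module spanned by the functions $a(x)g(\rho_e)$ with $a\in\CC[x]$ and $g\in C^\infty(0,\infty)$.
By the expansion in spherical harmonics, it consists of the smooth functions on $\{x_e\ne0\}$
that are polynomial in~$y$ and whose images under the rotations of~$x_e$ span a finite-dimensional space.
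The first lemma uses a standard argument for ridge functions, cf.~\cite{Pinkus}.

\begin{lemma}\label{lem:Direct}
If $a_e\in\mathcal R_e$ and $\sum_{e\in\mathcal E}a_e$ is a polynomial, then each~$a_e$ is a polynomial.
\end{lemma}

\begin{proof}
Fix $e\in\mathcal E$ and $v\in\R^d$.
For each $f\ne e$, choose $b\in\R^m$ with $b\cdot f=0$ and $b\cdot e=1$,
and let $\xi_f$ be the derivative in the direction $(b_1v,\dots,b_mv)$.
A power of~$\xi_f$ annihilates~$a_f$, and hence $\prod_{f\ne e}\xi_f^k\,a_e=0$ for large~$k$.
Each~$\xi_f$ is the sum of $v\cdot\p_{x_e}$ and a derivative with respect to~$y$, and the latter acts on~$a_e$ nilpotently.
Thus, a power of $v\cdot\p_{x_e}$ annihilates~$a_e$. This holds for every~$v$.
\end{proof}

\begin{lemma}\label{lem:Separation}
Fix $e\in\mathcal E$.
Let $\mathcal A\subseteq\mathcal R_e$ and $\mathcal N\subseteq C^\infty(\Omega)$ be $\mathcal D$-modules with $\mathcal A\cap\mathcal N=\CC[x]$.
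Suppose that near a point where $x_e=0$ and $x_f\ne0$ for $f\ne e$,
every element of~$\mathcal N$ has the form $a+|x_e|^{-2l-1}b$ with smooth~$a$ and~$b$ and integer~$l$.
Let
\[
\hat X\Phi=R+R',
\]
where $\Phi$, $R$ and~$R'$ are symbols over $C^\infty(\Omega)$, $\mathcal A$ and~$\mathcal N$, respectively.
Then there is a symbol~$\Gamma$ over~$\mathcal R_e$ such that $\hat X\Gamma-R$ is polynomial
and the high $x$-derivatives of $\Phi-\Gamma$ are symbols over~$\mathcal N$.
\end{lemma}

\begin{proof}
Let $\varphi(x)$ be a coefficient of~$\Phi$.
By Lemma~\ref{lem:Killing}, for large~$k$ and $|\gamma|=k$
we have $\p^\gamma\varphi=a_\gamma+n_\gamma$ with $a_\gamma\in\mathcal A$ and $n_\gamma\in\mathcal N$.
Whenever $\p_i\p^\gamma=\p_j\p^{\gamma'}$, the difference $\p_ia_\gamma-\p_ja_{\gamma'}$ lies in $\mathcal A\cap\mathcal N$ and is thus a polynomial.
All these differences vanish after we move the Taylor polynomials of the~$a_\gamma$,
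of a sufficiently high common degree and at a common point, into the~$n_\gamma$.
Then $a_\gamma=\p^\gamma g$ for a possibly multivalued function~$g$ on $\{x_e\ne0\}$, whose branches differ by polynomials.

If $d\geqslant3$, this domain is simply connected, and $g$ is single-valued.
Let $d=2$, and regard the Taylor polynomial of degree $k-1$ of $\varphi-g$ at~$x$ as a vector-valued function of~$x$.
Its differential is a closed one-form with coefficients in~$\mathcal N$.
Up to sign, the monodromy of~$g$ is the integral of this form over a small circle $|x_e|=\eta$, $y={\rm const}$.
The integral of a smooth form over this circle has an asymptotic expansion in positive even powers of~$\eta$.
By the assumption on~$\mathcal N$, our integral therefore has an expansion without constant term.
Being independent of~$\eta$, it is zero.

Thus, $g$ is single-valued.
As its derivatives of order~$k$ belong to~$\mathcal R_e$, the second description of~$\mathcal R_e$ gives $g\in\mathcal R_e$.
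Define~$\Gamma$ by replacing each~$\varphi$ with the corresponding~$g$.
The high derivatives of $\hat X\Gamma-R$ are symbols over both~$\mathcal A$ and~$\mathcal N$, so they are polynomial.
\end{proof}

Apply Lemma~\ref{lem:Separation} to~\eqref{eq:Det1} for each~$e$,
with $\mathcal A=\mathcal R_e$ and $\mathcal N=\sum_{f\ne e}\mathcal R_f$, and use Lemma~\ref{lem:Direct}.

\begin{corollary}\label{cor:Phi1}
There are symbols~$G_e$ over~$\mathcal R_e$ such that $\Phi_1-\sum_eG_e$ and all $\hat XG_e-\{u_e,\Phi_0\}$ are polynomial.
\end{corollary}

A generic line meets the complex quadric $\rho_e=c$ at two values $s=s_\pm$.
For a rational function~$R$, denote by $\Res_\pm R$ the residue of $(R\circ\ell_s)\,{\rm d}s$ at~$s_\pm$.

\begin{lemma}\label{lem:Residues}
Let $c\in\CC\setminus(0,\infty)$, and let $R$ and~$\Gamma$ be symbols over $\CC[x,(\rho_e-c)^{-1}]$ and~$\mathcal R_e$, respectively.
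If $\hat X\Gamma-R$ is polynomial, then $\Res_+R=\Res_-R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Killing}, $\Gamma$ continues analytically along all paths in the complement of the quadric.
Its monodromy is a homomorphism from the first homology group of this complement to the polynomial symbols annihilated by~$\hat X$.
Integration along a line shows that its values on small loops around~$s_\pm$ are $2\pi{\rm i}\Res_\pm R$.
These loops are homologous if the quadric is irreducible.
Otherwise $d=2$ and $c=0$, and the difference of the loops is homologous to a real circle around $x_e=0$,
along which $\Gamma$ is single-valued.
\end{proof}

\section{Analysis of the classifying condition for a single pair}\label{sec:Pair}

\begin{notation*}
In this section, we fix $e\in\mathcal E_0$ and omit the subscript~$e$ of $u$, $\rho$, $w$, $E$ and~$\Lambda$.
Put $\sigma=w/E$ and $\beta=\Lambda/E$, so that
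\[
\rho=\beta+E\sigma^2,\quad X\sigma=1,\quad X\beta=XE=0.
\]
By~$\mathcal T$ we denote the space of functions on $(0,\infty)$ spanned by the polynomials
and the functions $(\rho-c)^{-j-1/2}$ with $c\in\CC\setminus(0,\infty)$ and $j=0,1,2,\dots$.
\end{notation*}

At real points with $\Lambda>0$, the Hamiltonian flow of~$\Lambda$ rotates~$x_e$ and~$p_e$ uniformly in the plane that they span.
After half a period, it changes their signs, i.e., it acts as the reflection of~$\R^m$ in~$e^\perp$.

\begin{lemma}\label{lem:Jordan}
If $P$ is a polynomial and $a\{\Lambda,P\}=b\{E,P\}$ for algebraic functions $a\ne0$ and~$b$ of $(E,\Lambda)$, then $\{\Lambda,P\}=0$.
\end{lemma}

\begin{proof}
The derivations $\{\Lambda,\cdot\}$ and $\{E,\cdot\}$ commute and annihilate~$a$ and~$b$,
and a power of the second one annihilates~$P$.
Hence so does a power of the first one.
Along the flow of~$\Lambda$, the function~$P$ is then both polynomial and periodic in time.
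\end{proof}

\begin{lemma}\label{lem:FirstOrder}
{\rm(i)} If $u\notin\mathcal T$, then $\{\Lambda,\Phi_0\}=0$.

{\rm(ii)} If $u\in\mathcal T$ and $\rho u\notin\mathcal T$, then $\{E,\Phi_0\}=0$, and $\{\Lambda,\Phi_0\}$ is divisible by $\Lambda-cE$ for some $c\in\CC$.

{\rm(iii)} If $\{\Lambda,\Phi_0\}=0$ and $\rho u$ is not a polynomial, then $\{E,\Phi_0\}$ is divisible by $\Lambda-cE$ for some $c\in\CC$.
\end{lemma}

\begin{proof}
For $c_0>0$, let $\mathcal M=C^\infty(c_0,\infty)/\CC[\rho]$.
The operator $\p={\rm d}/{\rm d}\rho$ is invertible on~$\mathcal M$.
We make~$\mathcal M$ a module over $\CC[\Theta]$ by setting
\[
\Theta=\rho-\tfrac12\p^{-1},\qquad\mbox{so that}\qquad 2\p(\Theta-c)=1+2(\rho-c)\p.
\]
The operator on the right is bijective on $\CC[\rho]$.
Hence the kernel of $\Theta-c$ is zero for $c\in(c_0,\infty)$ and is spanned by $(\rho-c)^{-1/2}$ otherwise.
Moreover, $(\Theta-c)(\rho-c)^k=\frac{2k+1}{2k+2}(\rho-c)^{k+1}$ for half-integer~$k$.
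It follows that the torsion submodule of~$\mathcal M$ is spanned by the functions $(\rho-c)^{-j-1/2}$, $j\geqslant0$.
A representation of a function in terms of these is unique.
We can therefore take~$c_0$ so small that each of~$u$ and~$\rho u$ is a torsion element only if it belongs to~$\mathcal T$,
and is zero in~$\mathcal M$ only if it is a polynomial on $(0,\infty)$.

Let $Y$ be the irreducible affine variety $\{w=0,\,E\ne0\}$ in the complex phase space.
Consider the line through a real point of~$Y$ with $0<\beta<c_0$.
On this line, we have $\sigma=s$ and $\rho=\beta+Es^2$, and the functions
\[
\mu=\{\beta,\Phi_0\},\quad \nu=\frac{\{E,\Phi_0\}}{2E},\quad \{\sigma,\Phi_0\}
\]
are constant.
The part of $\{u,\Phi_0\}$ that is even in~$s$ is thus $(\mu+2\nu(\rho-\beta))u'$.
The odd part of~$G_e$ has the form $s\Gamma(\rho)$,
where $\Gamma$ is a finite linear combination of fixed smooth functions of~$\rho$ whose coefficients are regular functions on~$Y$,
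depending also on~$t$ and~$\varepsilon$.
By Corollary~\ref{cor:Phi1}, we have in~$\mathcal M$
\[
\Gamma+2(\rho-\beta)\Gamma'=(\mu+2\nu(\rho-\beta))u',
\qquad\mbox{i.e.,}\qquad
2(\Theta-\beta)(\Gamma-\nu u)=\mu u-\nu\p^{-1}u.
\]
Substituting $\p^{-1}u=2\rho u-2\Theta u$ and $\mu=\{\Lambda,\Phi_0\}/E-2\beta\nu$, we obtain the \emph{classifying condition}
\begin{gather}\label{eq:Classifying}
\{\Lambda,\Phi_0\}\,u-\{E,\Phi_0\}\,\rho u=2E(\Theta-\beta)(\Gamma-2\nu u).
\end{gather}
The points considered are Zariski dense in~$Y$, and so~\eqref{eq:Classifying} holds on the whole of~$Y$.

Only finitely many elements of~$\mathcal M$ are involved in~\eqref{eq:Classifying}.
The submodule that they generate is a direct sum of cyclic modules $\CC[\Theta]/(h)$, where $h=0$ or $h=(\Theta-c)^k$.
Let the polynomials~$a$ and~$b$ represent the components of~$u$ and~$\rho u$ in one such summand.
Projecting~\eqref{eq:Classifying} to it and substituting~$\beta$ for~$\Theta$, we get
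\begin{gather}\label{eq:Congruence}
a(\beta)\{\Lambda,\Phi_0\}\equiv b(\beta)\{E,\Phi_0\}\pmod{h(\beta)}
\end{gather}
on~$Y$.
All functions in~\eqref{eq:Congruence} are constant along lines.
Composition with~$\ell_{-\sigma}$ shows that~\eqref{eq:Congruence} holds over the ring $\CC[x,p,E^{-1}]$.

In case~(i), there is a summand with $h=0$ and $a\ne0$, and Lemma~\ref{lem:Jordan} applies.
In case~(ii), there is a summand with $h=a=0$ and $b\ne0$, whence $\{E,\Phi_0\}=0$.
A summand in which the component of~$u$ is nonzero then shows that $\beta-c$ divides $\{\Lambda,\Phi_0\}$.
In case~(iii), we similarly use a summand in which the component of~$\rho u$ is nonzero.
Since $\Lambda-cE$ and~$E$ are coprime, the divisibility holds over $\CC[x,p]$.
\end{proof}

The first two items do not cover potentials such as $\rho^{-3/2}$, whose integrals along lines are algebraic.
For them, we use the terms of~\eqref{eq:Det2} that are quadratic in~$u$.

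\begin{lemma}\label{lem:SecondOrder}
If $u\in\mathcal T$ and $\rho u\in\mathcal T$, then $\{\Lambda,\Phi_0\}=0$.
\end{lemma}

\begin{proof}
Up to a polynomial, $u$ is a nonempty finite sum of nonzero functions~$v_c$,
where $v_c$ is a linear combination of the $(\rho-c)^{-j-1/2}$ with $j\geqslant1$.
Put
\[
\mathcal B_c=(\rho-c)^{1/2}\,\CC[x,(\rho-c)^{-1}],\qquad S_c=\int_0^\sigma v_c(\beta+Es^2)\,{\rm d}s.
\]
Then $XS_c=v_c$, and $S_c$ is the product of $\sigma(\rho-c)^{1/2}$ and a polynomial in $(\rho-c)^{-1}$ and $(\beta-c)^{-1}$.

\medskip\noindent{\bf The form of $G_e$.}
For $Z=G_e-\sum_c\{S_c,\Phi_0\}$, the expression $\hat XZ$ is polynomial, and so $\hat X$ annihilates the high $x$-derivatives of~$Z$.
The high derivatives of~$G_e$ are symbols over $\CC[x]+\sum_c\mathcal B_c$.
The radicals $(\rho-c)^{1/2}$ and~$1$ are linearly independent over rational functions,
and a nonzero rational multiple of a radical is not constant along lines.
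Hence the high derivatives of~$Z$ are polynomial, and those of $\{S_c,\Phi_0\}$ are symbols over~$\mathcal B_c$.
A pole of $\{S_c,\Phi_0\}$ along a component of $\Lambda=cE$ would persist under differentiation in~$x$.
So would a pole along a component of $E=0$, since its leading coefficient is not polynomial in~$x$.
Thus, $\{S_c,\Phi_0\}$ is itself a symbol over~$\mathcal B_c$, and $Z$ is polynomial.

\medskip\noindent{\bf Separation.}
Fix one of the values~$c$ that occur, taking $c=0$ if it occurs, and write $v=v_c$ and $S=S_c$.
The right-hand side of~\eqref{eq:Det2} is the sum of the symbol
\[
R=\{v,\{S,\Phi_0\}\}\quad\mbox{over}\quad\mathcal A=\CC[x,(\rho-c)^{-1}]
\]
and a symbol over the sum~$\mathcal N$ of the $\mathcal D$-modules
$\mathcal R_f\mathcal R_{f'}$, $\mathcal B_{c'}\mathcal R_f$ and $\mathcal B_{c'}\mathcal B_{c''}$,
where $f,f'\ne e$ and $(c',c'')\ne(c,c)$.
By the choice of~$c$, the elements of~$\mathcal N$ have the form near $x_e=0$ that is required in Lemma~\ref{lem:Separation}.
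Let us check that $\mathcal A\cap\mathcal N=\CC[x]$.

Fix a component~$\Sigma$ of the quadric $\rho=c$.
Call an operator from~$\mathcal D$ admissible if it maps every rational function with a pole along~$\Sigma$ to one with a pole along~$\Sigma$.
It suffices to show that every element of each listed module is annihilated by an admissible operator.
Indeed, the summands of an element of~$\mathcal N$ can then be removed one after another.

For $\mathcal R_f\mathcal R_{f'}$, complete $\{f,f'\}$ to a basis of~$\R^m$ with no vector parallel to~$e$,
and take a basis vector~$b$ occurring in the expansion of~$e$.
Let~$\xi$ be the vector field that rotates~$x_b$ in a coordinate plane and fixes~$x_{b'}$ for the other basis vectors~$b'$.
It preserves~$\rho_f$ and~$\rho_{f'}$, so each element of the module is annihilated by a nonzero polynomial in~$\xi$.
Such a polynomial is admissible since $\xi$ is not tangent to~$\Sigma$.

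An element of one of the other modules has the form $a/\varphi$, where $a\in\mathcal R_f$ for some $f\ne e$,
and $\varphi$ is a product of one or two factors $(\rho-c')^{l+1/2}$.
Take a constant vector field~$\xi$ that fixes~$x_f$ and is not tangent to~$\Sigma$.
For large~$k$, the element is annihilated by the operator $\prod_{c'}(\rho-c')^k\,\varphi^{-1}\xi^k\varphi\in\mathcal D$,
where the product is over the distinct~$c'$ occurring in~$\varphi$.
This operator raises the order of a pole along~$\Sigma$ if $c$ does not occur in~$\varphi$.
Otherwise it preserves the order since the exponent of $\rho-c$ in~$\varphi$ is a half-integer.

Lemmas~\ref{lem:Separation} and~\ref{lem:Residues} now give $\Res_+R=\Res_-R$.

\medskip\noindent{\bf The residue.}
By the Jacobi identity,
\[
\hat X\{S,\{S,\Phi_0\}\}=2R+\{\{S,v\},\Phi_0\}.
\]
The left-hand side is the derivative of a rational function and thus has no residues.
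Regard~$S$ locally as a function of $(\rho,E,\Lambda)$.
Since $\{\Lambda,\rho\}=0$ and $\{E,\rho\}=-2X\rho$, we have $\{S,v\}=-2S_EXv$.
Integration by parts gives $\Res_\pm\{S,v\}=2\p_EJ_\pm$, where
\[
J_\pm=\Res_\pm v^2=\pm\mathop{\rm res}_{\rho=c}\frac{v^2\,{\rm d}\rho}{2\sqrt{E\rho-\Lambda}}
=\pm\sum_{l=0}^n\gamma_l\,E^l(cE-\Lambda)^{-l-1/2}.
\]
Here $n+1\geqslant3$ is the order of the pole of~$v^2$, and $\gamma_n\ne0$.
By~\eqref{eq:Transport}, $\Res_\pm R=-\{\p_EJ_\pm,\Phi_0\}$.
These two residues are both equal and opposite, and so $\{\p_EJ_+,\Phi_0\}=0$.
Inspecting the term with $l=n$, we see that $\p_\Lambda\p_EJ_+\ne0$ for any~$c$.
It remains to apply Lemma~\ref{lem:Jordan}.
\end{proof}

\begin{corollary}\label{cor:AllPairs}
If $V$ is coupled, then $F_r$ and~$F_{r-1}$ commute with~$\Lambda_e$ for all $e\in\mathcal E_0$.
\end{corollary}

\begin{proof}
Let $P$ be $F_r$ or~$F_{r-1}$ at a fixed time.
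Call $e\in\mathcal E_0$ good if $\{\Lambda_e,P\}=0$.
By Lemmas~\ref{lem:FirstOrder} and~\ref{lem:SecondOrder}, if $e$ is not good,
then $\{E_e,P\}=0$ and some $\Lambda_e-cE_e$ divides $\{\Lambda_e,P\}$.

First, $e$ is good if $P$ commutes with~$E_e$, $E_f$ and $p_e\cdot p_f$ for some $f\in\R^m$ not parallel to~$e$.
To see this, we can assume that $f\perp e$.
Let $\delta=\{\cdot,p_e\cdot p_f\}$.
Then $\delta P=\delta E_e=0$, and $\delta^2\Lambda_e=2|p_e\wedge p_f|^2$ commutes with~$P$.
Along the flow of~$\delta$, the function $\{\Lambda_e,P\}$ is therefore a polynomial of degree at most one in time,
whereas $\Lambda_e-cE_e$ has degree two.
Divisibility forces $\{\Lambda_e,P\}=0$.

If none of the three vectors from~(C2) were good, then $P$ would commute with the three corresponding functions~$E_e$.
These span all products $p_f\cdot p_{f'}$ with $f$ and~$f'$ in their plane, which contradicts the preceding paragraph.
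Hence a good vector exists.

Finally, suppose that $f$ is good, $e$ is not, and $e\cdot f\ne0$.
The polynomial~$P$ is invariant under the reflection in~$f^\perp$, which maps~$e$ to a nonparallel vector~$e'$.
So $P$ commutes with~$E_e$, with~$E_{e'}$ and with $\{E_e,\{E_e,\Lambda_f\}\}=8(e\cdot f)^2|p_e\wedge p_f|^2$.
The last function is a nonzero multiple of $E_eE_{e'}-(p_e\cdot p_{e'})^2$.
Hence $P$ commutes with $p_e\cdot p_{e'}$, which is again a contradiction.
By~(C1), all vectors from~$\mathcal E_0$ are good.
\end{proof}

\section{Polynomials commuting with pair angular momenta}\label{sec:Invariants}

The dot products of the vectors~$x_\alpha$ and~$p_\alpha$ span a Lie algebra ${\rm sp}(2m)$.
It contains the subalgebras ${\rm so}(m)=\langle K_{\alpha\beta}\rangle$ and ${\rm sl}(2)=\langle T,D,I\rangle$.
By the first fundamental theorem of invariant theory, the polynomial invariants of ${\rm Sp}(2m)$ form the algebra $\CC[L]$.
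For a connected semisimple group, the irreducible factors of a rational invariant are invariant,
and so is any rational function that is algebraic over the invariants.
By Rosenlicht's theorem, the differentials ${\rm d}L^{ab}$ span the conormal space of a generic orbit of ${\rm Sp}(2m)$.
See~\cite{PV,Weyl} for these facts.

Consider the one-parameter subgroup of ${\rm Sp}(2m)$ that fixes the other variables and acts as
\begin{gather}\label{eq:Torus}
(x_1,p_1,x_2,p_2)\mapsto(\eta x_1,\ \eta^{-1}p_1,\ \eta^{-1}x_2,\ \eta p_2).
\end{gather}
The component of~$C$ of highest weight with respect to it is $|x_1|^2|p_2|^2$, which has weight four.
Thus, $C$ is nonconstant on generic orbits of ${\rm Sp}(2m)$.
The group ${\rm SL}(2)$ moves the triple $(T,D,I)$ transitively on generic level sets of~$C$.
Hence $T$, $D$ and~$I$ are algebraically independent over $\CC(L)$,
and the partial derivatives $P_T$, $P_D$ and~$P_I$ are well defined for $P\in\CC[L][T,D,I]$.

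\begin{theorem}\label{thm:Invariants}
Let $\mathcal E_0$ satisfy~{\rm(C1)}.
A polynomial $P(x,p)$ commutes with~$\Lambda_e$ for all $e\in\mathcal E_0$ if and only if $P\in\CC[L][T,D,I]$.
\end{theorem}

\begin{proof}
Each~$\Lambda_e$ is invariant under ${\rm SO}(d)\times{\rm SL}(2)$, which proves sufficiency.
We prove necessity in three steps.

\medskip\noindent{\bf 1. Invariance under ${\rm SO}(m)$.}
Take distinct nonorthogonal $e,f\in\mathcal E_0$.
Choose orthonormal coordinates in~$\R^m$ in which they span the first coordinate plane.
Let $\bar C$ and~$\bar L$ be the analogs of~$C$ and~$L$ formed from $(x_1,x_2,p_1,p_2)$ only, and put $K=K_{12}$.

The polynomial~$P$ is invariant under the reflections in~$e^\perp$ and~$f^\perp$.
Hence it commutes with~$\Lambda_b$ for all unit vectors~$b$ of this plane
whose angle with~$e$ is a multiple of the angle between~$e$ and~$f$.
The lines spanned by these vectors either are dense or form a set of at least three equally spaced lines.
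As a function of the polar angle of~$b$, the expression~$\Lambda_b$ contains only harmonics of orders $0$, $2$ and~$4$.
In both cases, $P$ therefore commutes with the mean value of~$\Lambda_b$ over the circle, which equals
\[
\tfrac18\big(\bar C+2|\bar L|^2-K^2\big),\qquad |\bar L|^2:=\sum_{a<b}(\bar L^{ab})^2.
\]
The flows of the three summands commute.
At a real point with $\bar L\ne0$, we have $\bar C>0$, and the flows act by linear transformations
with frequency $2\bar C^{1/2}$, with frequencies determined by~$\bar L$ and with frequency~$2K$, respectively.
Along the joint orbit, $P$ is a trigonometric polynomial of bounded degree.
Each of its harmonics satisfies one of finitely many relations
\[
k_1\bar C^{1/2}-k_2K=\nu(\bar L),\qquad k_1,k_2\in\mathbb Z,
\]
where $k_1$ and~$k_2$ are its orders with respect to the flows of~$\bar C$ and~$K$.

Suppose that $P$ fails to commute with~$\bar C$ or with~$K$.
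Then at each point of an open set, a relation with $(k_1,k_2)\ne(0,0)$ holds.
Take a point of this set with $K\ne0$ and $\bar L\ne0$.
On its orbit under ${\rm Sp}(4,\R)$, the value of~$\bar L$ is constant.
One of the relations holds on an open part of the orbit and, by analyticity, on the whole orbit.
Changing the signs of~$x_1$ and~$p_1$ gives $k_2=0$, and then~\eqref{eq:Torus} gives $k_1=0$.
This contradiction shows that $\{K,P\}=\{\bar C,P\}=0$.

By~(C1), the rotations in the planes spanned by nonorthogonal pairs from~$\mathcal E_0$ generate ${\rm SO}(m)$.
Thus, $P$ commutes with all~$K_{\alpha\beta}$ and with~$\Lambda_e$ for all $e\in\R^m$.
For $m=2$, it also commutes with~$C$.

If $d=2$, then $\Lambda_e$ is the square of the scalar $x_e\wedge p_e$.
These scalars and the~$K_{\alpha\beta}$ span the algebra ${\rm u}(m)$ acting on $x,p\in\CC^m$.
Its invariants are generated by the Hermitian products of~$x$ and~$p$, i.e., by $I$, $T$, $D$ and~$L^{12}$, as required.
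In what follows, $d\geqslant3$.

\medskip\noindent{\bf 2. Algebraic dependence.}
At a generic point $(x,p)$, regard $\rho_e$, $w_e$ and~$E_e$ as quadratic forms $\rho$, $w$ and~$E$ in $e\in\CC^m$.
Their variations under $\delta=\{\cdot,P\}$ satisfy
\begin{gather}\label{eq:Syzygy}
E\,\delta\rho-2w\,\delta w+\rho\,\delta E=0.
\end{gather}
We claim that $(\delta\rho,\delta w,\delta E)$ is obtained from $(E,-2w,\rho)$ by a skew-symmetric matrix independent of~$e$.

For $m\geqslant3$, the three forms constitute a regular sequence.
Indeed, this is an open condition, and it holds for $x_e=(e_1,e_2,e_3,0,\dots)$ and $p_e=(e_1,2e_2,3e_3,0,\dots)$.
The claim then follows from the exactness of the Koszul complex.

For $m=2$, the three forms are a basis of the space of binary quadratic forms,
as the example $x_e=(e_1,e_2,0,\dots)$, $p_e=(e_2,0,\dots)$ shows.
Consider the left-hand side of~\eqref{eq:Syzygy} as an element of the symmetric square of this space.
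It lies in the kernel of multiplication, which is spanned by $e_1^2\odot e_2^2-e_1e_2\odot e_1e_2$.
Since $\delta C=0$, it is also annihilated by ${\rm tr}\otimes{\rm tr}$.
Hence it is zero, which implies the claim.

The variations described in the claim are exactly those induced by ${\rm sl}(2)$, and this algebra fixes the~$K_{\alpha\beta}$.
Thus, at a generic point, ${\rm d}P$ coincides on the tangent space of the ${\rm Sp}(2m)$-orbit
with a linear combination of ${\rm d}T$, ${\rm d}D$ and~${\rm d}I$.
This means that $P$ is algebraic over $\CC(L)(T,D,I)$.

\medskip\noindent{\bf 3. Polynomiality.}
The polynomials commuting with all~$\Lambda_e$ form a locally finite ${\rm sl}(2)$-module graded by the degrees in~$x$ and in~$p$.
It thus suffices to consider a polynomial~$P$ of bidegree $(i,j)$ with $\{T,P\}=0$.
The rational function $Q=P^2T^{i-j}$ commutes with~$T$ and~$D$.
Being locally a function of $(L,T,D,I)$, it is then a function of $(L,C)$, and so it is invariant under ${\rm SL}(2)$.
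The irreducible polynomial~$T$ is not invariant.
Hence $P=T^kP_0$ with $k\geqslant0$ and a polynomial~$P_0$ that is algebraic over $\CC(L)(C)$.

Let $P_1$ be the component of~$P_0$ of highest weight with respect to~\eqref{eq:Torus}, and let $n$ be this weight.
The highest component of an algebraic relation between~$P_0$ and~$C$ shows that
$P_1^4/(|x_1|^2|p_2|^2)^n$ is algebraic over $\CC(L)$ and thus invariant under ${\rm Sp}(2m)$.
The polynomials $|x_1|^2$ and $|p_2|^2$ are irreducible and not invariant.
Therefore, $n=4l\geqslant0$ and $P_1=a\,(|x_1|^2|p_2|^2)^l$ with $a\in\CC[L]$.
Subtracting $aC^l$ from~$P_0$ lowers the highest weight.
By induction, $P_0\in\CC[L][C]$.
\end{proof}

\section{Complete classification of symmetry algebras}\label{sec:Classification}

\begin{theorem}\label{thm:Main}
Let $m,d\geqslant2$ and $\hbar\geqslant0$, and let the potential~$V$ of an equation of the form~\eqref{eq:Class} be coupled.
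Then exactly one of the following cases occurs.
\begin{enumerate}\setcounter{enumi}{-1}\itemsep=.5ex
\item
The algebra~$\mathfrak S_V$ is generated by~$H$ and the~$L^{ab}$.
\item
The potential has the form
\begin{gather}\label{eq:Exceptional}
V=V_0+\varkappa I+{\rm const},\qquad V_0=\sum_{e\in\mathcal E}\frac{g_e}{\rho_e},\qquad g_e,\varkappa\in\CC,
\end{gather}
and $\mathfrak S_V$ is generated by the~$L^{ab}$ and the three symmetries whose values at $t=0$ are $H_0=T+V_0$, $D$ and~$I$.
\end{enumerate}
\end{theorem}

\begin{remark}
The functions $H_0$, $D$ and~$I$ span a copy of ${\rm sl}(2)$ under the Moyal bracket.
In Case~1, it contains~$H$ up to a constant, and the three symmetries are obtained by applying $\exp(t\{H,\cdot\}_\hbar)$ to these functions.
For $\varkappa=0$, they are $H_0$, $D-2tH_0$ and $I-tD+t^2H_0$.
\end{remark}

\begin{proof}
Let $F$ be a symmetry of order~$r$.
By Corollary~\ref{cor:AllPairs} and Theorem~\ref{thm:Invariants}, both $F_r$ and~$F_{r-1}$ belong to $\CC[L][T,D,I]$ at each time.
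Below, $P$ stands for either of them.
For potentials that are not of the form~\eqref{eq:Exceptional}, we will show that
\begin{gather}\label{eq:Goal}
P_D=P_I=0.
\end{gather}
This gives Case~0.
Indeed, \eqref{eq:Det0} then implies $\p_tF_r=-XF_{r-1}=0$.
Subtracting from~$F$ a Moyal polynomial in~$H$ and the~$L^{ab}$ lowers its order, and we proceed by induction.

\medskip\noindent{\bf Some $\rho u_e(\rho)$ is not a polynomial.}
By Lemma~\ref{lem:FirstOrder}(iii), the polynomial
\begin{gather}\label{eq:EP}
\{E_e,P\}=-2E_eP_D-2w_eP_I
\end{gather}
is divisible by $\Lambda_e-cE_e$.
Act on both polynomials by the rotation of~$\R^m$ through an angle~$\theta$ in a plane containing~$e$.
The functions~$P_D$ and~$P_I$ are invariant, so~\eqref{eq:EP} becomes a trigonometric polynomial in~$\theta$ of degree at most two.
In $\Lambda_e-cE_e$, both harmonics $\exp(\pm4{\rm i}\theta)$ occur.
Hence~\eqref{eq:EP} vanishes, and by invariance it vanishes for all $e\in\R^m$.
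The quadratic forms~$E_e$ and~$w_e$ in~$e$ are generically linearly independent, which gives~\eqref{eq:Goal}.

\medskip\noindent{\bf All $\rho u_e(\rho)$ are polynomials.}
Now $V=V_0+W$, where $W$ is a sum of polynomials in single variables~$\rho_e$, and $g_e\ne0$ exactly for $e\in\mathcal E_0$.

For $f\in\CC[L][T,D,I]$, define $f^\sharp$ by replacing~$T$ with~$H_0$,
each monomial in $(T,D,I)$ with the symmetrized Moyal product,
and the multiplication by elements of $\CC[L]$ with the Moyal one.
Symmetrization is ${\rm sl}(2)$-equivariant, and thus
\[
Xf^\sharp-\{V_0,f^\sharp\}_\hbar=(Xf)^\sharp.
\]
If $f$ is homogeneous of degree~$j$ in~$p$, then the components of~$f^\sharp$ have degrees $j,j-2,\dots$.
The first is~$f$, and the second is $V_0f_T$ plus a polynomial.
Write $\Phi_0^\sharp=\Phi_0+\Psi_1+\Psi_2+\cdots$ accordingly.
Since $\hat X\Phi_0=0$, we have $\hat X\Psi_1=\{V_0,\Phi_0\}$ and $\hat X\Psi_2=\{V_0,\Psi_1\}+B(V_0,\Phi_0)$.
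Subtract these equalities from~\eqref{eq:Det1} and~\eqref{eq:Det2}.
With the notation
\begin{gather*}
Z=\Phi_1-\Psi_1,\qquad \phi=(\Phi_0)_T,\\
Y_0=\{W,\Phi_0\}-\p_tF_{r-1},\qquad Y_1=\{W,\phi\}-\p_t(F_{r-1})_T,
\end{gather*}
we find that $\hat XZ=Y_0$, so that $Z$ is polynomial, and
\[
\hat X(\Phi_2-\Psi_2)=\{V_0,Z\}+V_0Y_1+(\mbox{a polynomial}).
\]
Fix $e\in\mathcal E_0$ and use the notation of Section~\ref{sec:Pair}.
By Lemmas~\ref{lem:Direct}, \ref{lem:Separation} and~\ref{lem:Residues},
the two residues of $\{\rho^{-1},Z\}+\rho^{-1}Y_1$ at $\rho=0$ coincide.

To compute them, put $\delta=x_e\cdot\p_{p_e}=\frac12\{\rho,\cdot\}$ and $\omega=\{\Lambda,W\}$.
We have $X\rho=2w$, $Xw=E$, $[X,\delta]=\{w,\cdot\}$ and $\delta P=wP_T+\rho P_D$.
On the quadric $\rho=0$,
\[
\{\Lambda,Z\}=2E\,\delta Z-2w\{w,Z\},\quad \delta Y_0=wY_1+\{W,w\}\phi,\quad \omega=2w\{W,w\}.
\]
The residue at either root is therefore the value there of
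\[
-\frac1{2w}\hat X\left(\frac{\delta Z}w\right)+\frac{Y_1}{2w}
=\frac{\{\Lambda,Z\}}{4w^3}-\frac{\delta Y_0}{2w^2}+\frac{Y_1}{2w}
=\frac{\{\Lambda,Z\}-\omega\phi}{4w^3}.
\]
The values of~$w$ at the two roots are opposite.
In terms of $\Av g=\frac12(g\circ\ell_{s_+}+g\circ\ell_{s_-})$, we thus have $\Av\{\Lambda,Z\}=\Av(\omega\phi)$.

Define
\[
\chi=\frac12\sum_\pm\int_{s_\pm}^0\omega\circ\ell_s\,{\rm d}s.
\]
This expression is symmetric in the roots~$s_\pm$ of $Es^2+2ws+\rho$, and so $\chi\in\CC[x,p,E^{-1}]$.
It is homogeneous of degree zero in~$p$, is invariant under ${\rm SO}(d)$ and contains only terms of positive degree in~$x$.
Moreover, $X\chi=\omega$ and $\Av\chi=0$.
We take the brackets of the identities $\rho\circ\ell_{s_\pm}=0$ and $\Av\chi=0$ with~$\Phi_0$ and use~\eqref{eq:Transport}.
The first one gives $\{s_\pm,\Phi_0\}=-\phi\circ\ell_{s_\pm}$, and the second one then gives $\Av\{\chi,\Phi_0\}=\Av(\omega\phi)$.
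In addition, $\hat X\{\chi,\Phi_0\}=\{\omega,\Phi_0\}=\hat X\{\Lambda,Z\}$.
The difference $\{\chi,\Phi_0\}-\{\Lambda,Z\}$ is thus constant along lines and has zero average.
We conclude that
\[
\{\chi,\Phi_0\}=\{\Lambda,Z\}\quad\mbox{is polynomial}.
\]

Suppose that, for some $e\in\mathcal E_0$, the function~$\chi$ has a pole along a component~$\Sigma$ of $E=0$.
The leading polar term of $\{\chi,P\}$ shows that $\{E,P\}$ vanishes on~$\Sigma$, and by~\eqref{eq:EP} so does~$P_I$.
A polynomial invariant of ${\rm SO}(m)$ that vanishes on~$\Sigma$ vanishes on infinitely many hypersurfaces.
Hence $P_I=0$, and
\[
\{\chi,P\}=P_T\,\omega+P_D\,x\cdot\p_x\chi.
\]
Since $x\cdot\p_x\chi$ also has a pole along~$\Sigma$, we similarly get $P_D=0$. This proves~\eqref{eq:Goal}.

Otherwise, for each $e\in\mathcal E_0$, the function~$\chi$ is a polynomial in~$x$ alone, and
\[
p\cdot\p_x\chi=\omega=-2(\rho p_e-wx_e)\cdot\p_{x_e}W.
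\]
Setting $p=x$ gives $x\cdot\p_x\chi=0$, whence $\chi=0$ and $\{\Lambda_e,W\}=0$.
By Theorem~\ref{thm:Invariants}, $W=h(I)$ for a polynomial~$h$.
Put $x_\alpha=0$ for $\alpha\geqslant3$ and regard~$W$ as a function of the independent variables
$a_{11}=|x_1|^2$, $a_{12}=x_1\cdot x_2$ and $a_{22}=|x_2|^2$.
The operator $4\p_{a_{11}}\p_{a_{22}}-\p_{a_{12}}^2$ annihilates every function of a single~$\rho_e$ and maps $h(I)$ to $h''(I)$.
Hence $h''=0$, and $V$ is of the form~\eqref{eq:Exceptional}.

\medskip\noindent{\bf Potentials of the form~\eqref{eq:Exceptional}.}
Each of the three symmetries of Case~1 equals $\tau(t)H$ up to terms of order at most one, and $\{H,F\}_\hbar=\p_tF$.
Hence the Moyal brackets with these symmetries preserve the space of symmetries of order at most~$r$.
The values of the latter at $t=0$ thus form a finite-dimensional module over $\langle H_0,D,I\rangle$.
This module is generated by its elements~$G$ with $\{H_0,G\}_\hbar=0$.
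Such a~$G$ is a time-independent symmetry for the coupled potential~$V_0$.
Its leading term lies in the kernel of~$X$ on $\CC[L][T,D,I]$, which is $\CC[L][T,C]$.
The functions $L^{ab}$, $T$ and~$C$ are the leading terms of $L^{ab}$, $H_0$ and the Casimir element of $\langle H_0,D,I\rangle$,
and all three are time-independent symmetries for~$V_0$.
By induction on the order, $G$ is a Moyal polynomial in them.
Therefore, the value at $t=0$ of any symmetry is a Moyal polynomial in $L^{ab}$, $H_0$, $D$ and~$I$.
This value determines the symmetry.
\end{proof}

\begin{corollary}\label{cor:Nonintegrable}
A Hamiltonian with coupled potential is not completely integrable, classically or quantum mechanically,
in the sense that it does not possess $md$ commuting time-independent symmetries with functionally independent leading terms.
\end{corollary}

\begin{proof}
Such leading terms would be in involution, and any two functions commuting with all of them would commute with each other.
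However, the elements of $\CC[L][T,D,I]$ commute with both~$K_{12}$ and $|x_1\wedge p_1|^2$, and these two functions do not commute.
\end{proof}

\section{Subclass of many-body equations}\label{sec:NBody}

We return to the equations~\eqref{eq:NBody}, considered on the configuration space without collisions.
Symmetries are defined as in Section~\ref{sec:DetEqs}, including the classical case $\hbar=0$.
Let $\pi_j$ be the momentum conjugate to~$q_j$.
The \emph{Galilei generators} are the Hamiltonian and the components of
\[
\sum_j\pi_j,\qquad \sum_j(m_jq_j-t\pi_j),\qquad \sum_jq_j\wedge\pi_j.
\]
For $d=3$, these are the ten classical integrals.
The \emph{interaction graph} has vertices $1,\dots,N$,
and its edges are the pairs $\{j,k\}$ for which $U_{jk}(r)$ is not a polynomial in~$r^2$.

\begin{theorem}\label{thm:NBody}
Let $N\geqslant3$, $d\geqslant2$ and $\hbar\geqslant0$.
Suppose that the interaction graph is connected and contains a triangle.
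If the total potential is not of the form~\eqref{eq:NBodyExceptional},
then the algebra of all symmetries of~\eqref{eq:NBody} is generated by the Galilei generators.
If it is of this form, then the algebra is generated by the Galilei generators
and the three symmetries of the relative motion from Case~1 of Theorem~\ref{thm:Main}.
\end{theorem}

\begin{proof}
An orthogonal transformation of the variables $m_j^{1/2}q_j$ with respect to the index~$j$
gives a vector~$x_0$ proportional to the center of mass and Jacobi vectors $x_1,\dots,x_m$, where $m=N-1$.
Then $q_j-q_k$ is proportional to~$x_e$, where $e$ is the unit vector along $m_j^{-1/2}b_j-m_k^{-1/2}b_k$.
Here $b_1,\dots,b_N$ is the standard basis of~$\R^N$, and $\R^m$ is the hyperplane orthogonal to $\sum_jm_j^{1/2}b_j$.
Pairs with a common vertex give nonorthogonal vectors, the edges of a connected graph span~$\R^m$,
and a triangle gives three coplanar vectors.
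The potential~$V$ of the relative motion is therefore coupled.
Since $I$ is proportional to $\sum_{j<k}m_jm_k|q_j-q_k|^2$, the forms~\eqref{eq:NBodyExceptional} and~\eqref{eq:Exceptional} coincide.

In the variables $z=x_0-tp_0$ and~$p_0$, the equation for symmetries becomes~\eqref{eq:Sym} with parameters $(z,p_0)$.
Hence any symmetry of order~$r$ equals $\sum_lc_l(x_0-tp_0,p_0)F^l(t,x,p)$,
where the~$F^l$ form a basis of the symmetries of order at most~$r$ in~$\mathfrak S_V$.
The~$F^l$ are linearly independent at each time.
Thus, every $c_l(x_0-tp_0,p_0)$ is polynomial in~$p_0$ and is a symmetry of a free particle.
By Lemma~\ref{lem:Killing} in the variables $(t,x_0)$, the~$c_l$ are polynomials.
The vectors~$p_0$ and~$z$ are proportional to Galilei generators,
and the total energy and angular momentum differ from~$H$ and~$L$ by polynomials in $(z,p_0)$.
The assertion now follows from Theorem~\ref{thm:Main}.
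\end{proof}

\begin{corollary}\label{cor:Subquadratic}
Let $N\geqslant3$ and $d\geqslant2$, and let all~$U_{jk}$ be nonconstant with $U_{jk}(r)=o(r^2)$ as $r\to\infty$.
Then every symmetry operator of the equation~\eqref{eq:NBody} is a polynomial in its Lie-symmetry operators.
It is a polynomial in the Galilei generators unless $U_{jk}=g_{jk}r^{-2}+{\rm const}$ for all pairs,
in which case the generators of dilations and projective transformations are to be added.
\end{corollary}

\begin{proof}
The interaction graph is complete.
If the total potential is of the form~\eqref{eq:NBodyExceptional},
then by Lemma~\ref{lem:Direct} each $U_{jk}-g_{jk}r^{-2}$ is a polynomial in~$r^2$ and hence a constant.
The generators of dilations and projective transformations differ from their counterparts for the relative motion
by polynomials in $(z,p_0)$.
\end{proof}

Corollary~\ref{cor:Subquadratic} covers Coulomb systems with arbitrary masses and nonzero charges,
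and also the Yukawa, Morse, Lennard-Jones, logarithmic and linearly confining interactions, in any combination.
Theorem~\ref{thm:Main} allows central external fields as well.
For example, for an atom with a fixed nucleus and $m\geqslant2$ electrons,
the set~$\mathcal E_0$ consists of the standard basis vectors~$b_j$ of~$\R^m$ and the vectors $(b_j-b_k)/\sqrt2$.
All its symmetry operators are therefore polynomials in the Hamiltonian and the angular momentum.

\begin{remark}\label{rem:Sharpness}
Theorem~\ref{thm:NBody} fails for $N=2$ because of the Runge--Lenz vector,
and for $d=1$ because of the Calogero--Moser systems.
It fails for disconnected graphs, as noninteracting subsystems show.
Polynomial interactions provide further exceptions besides the harmonic ones.
For three equal masses with $U_{jk}=r^4$, the potential is proportional to the sum of~$\rho_e^2$ over three equally spaced directions in~$\R^2$.
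This sum is invariant under ${\rm SO}(2)$, and so $K_{12}$ is an additional symmetry.
We do not know whether the assumption on a triangle is necessary.
It is used only in Corollary~\ref{cor:AllPairs},
and only when all nonpolynomial pair potentials fall under Lemma~\ref{lem:FirstOrder}(ii).
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

We have determined the algebras of symmetry operators of all many-body Schr\"odinger equations
with at least three particles, space dimension at least two and nonpolynomial central pair interactions,
together with the algebras of polynomial first integrals of the corresponding classical systems.
Although the class involves $N(N-1)/2$ arbitrary functions and the order of symmetries is unbounded,
the classification list has only two cases.

Three questions remain open.
The first is the classification for polynomial interactions,
where the classifying condition~\eqref{eq:Classifying} is empty and additional symmetries do occur.
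The second is the extension to noncentral and time-dependent pair potentials.
The third is whether the classical statement persists, for an arbitrary law of force,
for integrals that are algebraic rather than polynomial in the momenta.

\end{document}
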